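\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A direct proof of the classification of integral quadratic forms
over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rep}{\hookrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize Beli classified lattices over dyadic local fields in terms of
good BONGs by translating O'Meara's Theorem 93:28. We prove Beli's theorem
directly, using neither Jordan splittings nor O'Meara's theorem. When the
residue field is large, both necessity and sufficiency are obtained by changing
two adjacent vectors of a BONG at a time. The general case follows by descent
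along unramified cubic extensions.}
\end{quote}

\section{Introduction}

The subject of this paper is [B1, Theorem 3.1], restated below as Theorem 4.1.
It decides whether two lattices over a dyadic local field are isometric from
their good bases of norm generators (BONGs). The proof in [B1] expresses
O'Meara's norm groups, weights and fundamental ideals in terms of BONGs, and
then matches the conditions one by one with those of [OM, 93:28]. We know of no
other proof; the representation theorem of [B2] relies on this one.

Our starting point is [B1, \S5]. There Beli explains that he guessed his
invariants by considering {\em binary transformations} of BONGs, and that
O'Meara's theorem was needed to pass from this guess to a proof. He also shows
that binary transformations do not suffice when the residue field is
$\mathbb F_2$. We turn the guess into a proof by enlarging the residue field, so
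that generic choices become available. Necessity then follows from the choice of
one generic vector (Lemma 2.4), and sufficiency from a count in the group of unit
square classes (Lemma 4.3). A transfer argument brings us back to the original
field (\S5).

We prove everything we need about BONGs. Lemmas 2.1--2.3 are in substance due to
Beli (see [B, \S2, 3.12, Lemma 4.9] and [B1, Lemma 5.1]). Lemmas 3.1 and 3.3(i)
are close to [B1, Corollary 2.5 and Lemma 2.7], and Lemma 4.2 is essentially
asserted in [B1, \S5]. Lemma 2.4 is an analogue of Witt's chain equivalence
theorem; for orthogonal bases of unimodular forms over local rings see Rogers and
Schlichting [RS]. Lemma 5.1 is O'Meara's cancellation law ([OM1], [OM, 93:14]).
The transfer in Lemma 5.2 is Scharlau's [S], used for descent as in
Bayer-Fluckiger and Lenstra [BL]. He [He] deduces odd degree descent for lattices
from Beli's theorems, whereas we argue in the opposite direction.

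We now fix notation. Let $F$ be a finite extension of $\mathbb Q_2$, with ring of
integers $\oo$ and maximal ideal $\p=\pi\oo$. Put $e=\ord 2$ and $q=|\oo/\p|$.
All quadratic spaces are regular, and $Q(x)=B(x,x)$. We write $[a_1,\ldots,a_n]$
for a diagonal space, and $W\rep V$ if $V$ represents $W$. For $a\in F^\times$ let
$$d(a)=\max_{z\in F}\ord(a-z^2)-\ord a$$
be the order of the relative quadratic defect. The Hilbert symbol $(a,b)$ is
symmetric and bimultiplicative, and it equals $1$ iff $[1,-b]$ represents $a$.
Apart from Witt's theorem, Hensel's lemma and the Smith normal form, we use only
the following standard facts.

\medskip
(A) [OM, \S63A] The function $d$ depends only on the square class and satisfies
the domination principle $d(ab)\geq\min\{d(a),d(b)\}$. Its values are
$0,1,3,\ldots,2e-1,2e,\infty$. We have $d(a)=0$ iff $\ord a$ is odd, and
$d(a)=\infty$ iff $a$ is a square. If $\ord t$ is odd and $0<\ord t<2e$, then
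$d(1+t)=\ord t$.

\medskip
(B) If $d(a)+d(b)>2e$, then $(a,b)=1$. If $d(a)$ is odd, there is a unit $b$ with
$d(b)=2e-d(a)$ and $(a,b)=-1$.

\medskip
The second claim of (B) is [H, Lemma 3]. For the first, if neither $a$ nor $b$ is
a square, we may take $a=1-s$ and $b=1-t$ with $st\in4\p$. Then $a+sb=1-st$ is a
square, so $(a,b)=(a,sb)=1$.

For real $\gamma$ let $U_\gamma$ be the finite group
$\{\eta\in\oo^\times/\oo^{\times2}\mid d(\eta)\geq\gamma\}$. If $m$ is odd and
$0<m<2e$, then by (A) the elements $1+t\pi^m$, with $t$ running over
representatives of $\oo/\p$, lie in $q$ different cosets of $U_{m+1}$ in $U_m$.
For a given $c$, the $\eta$ with $d(\eta c)>m$ lie in a single coset of $U_{m+1}$.
Hence:

\medskip
(C) If $m$ is odd, $0<m<2e$, $\gamma\leq m$ and $c\in F^\times$, then the
proportion of $\eta\in U_\gamma$ with $d(\eta c)>m$ is at most $1/q$.

\medskip
The norm $\nn L$ of a lattice $L$ is the fractional ideal generated by $Q(L)$. It
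contains $2B(L,L)$. A vector $x\in L$ is a {\em norm generator} if
$Q(x)\oo=\nn L$. A {\em BONG} of $L$ is an orthogonal basis $x_1,\ldots,x_n$ of
$FL$, defined recursively: $x_1$ must be a norm generator of $L$, and
$x_2,\ldots,x_n$ a BONG of the projection $\pr_{x_1^\perp}L$. With $a_i=Q(x_i)$
and $R_i=\ord a_i$ we then write $L\cong{\prec}a_1,\ldots,a_n{\succ}$. The BONG is
{\em good} if $R_i\leq R_{i+2}$ for $1\leq i\leq n-2$. We identify BONGs whose
vectors differ by unit factors, so the $a_i$ are taken modulo $\oo^{\times2}$.

\section{Binary transformations}

In this section and the next, $x_1,\ldots,x_n$ is a good BONG of $L$, with $a_i$
and $R_i$ as above. Let $v^{(i)}$ and $L^{(i)}$ be the projections of a vector $v$
and of $L$ on $Fx_i+\cdots+Fx_n$. Thus $x_i,\ldots,x_n$ is a good BONG of
$L^{(i)}$, and $\nn L^{(i)}=\p^{R_i}$. For $1\leq i<n$ put
$$r_i=R_{i+1}-R_i,\qquad c_i=-a_{i+1}/a_i,\qquad
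\gamma_i=\min\{r_i/2+e,\ r_i+d(c_i)\}.$$
Goodness means that $r_i+r_{i+1}\geq0$. Finally let
$J_i=L^{(i)}\cap(Fx_i+Fx_{i+1})$. The projection of $J_i$ on $Fx_{i+1}$ is
$L^{(i+1)}\cap Fx_{i+1}=\oo x_{i+1}$, so $x_i,x_{i+1}$ is a BONG of $J_i$.

\begin{lemma}
We have $L=\{v\in FL\mid v^{(2)}\in L^{(2)},\ Q(v)\in a_1\oo\}$. In particular,
$a_1$ and the isometry class of $L^{(2)}$ determine the isometry class of $L$.
\end{lemma}

\begin{proof}
A vector $v$ of the right side has the form $u+tx_1$ with $u\in L$ and $t\in F$.
In the equation $Q(v)=a_1t^2+2B(u,x_1)t+Q(u)$, the elements $Q(v)$, $2B(u,x_1)$
and $Q(u)$ lie in $a_1\oo$. So $t\in\oo$ and $v\in L$. The other inclusion is
clear.
\end{proof}

\begin{lemma}
We have $\gamma_i\geq0$. The pairs of values of $Q$ on the BONGs of $J_i$ are
exactly the pairs $\eta a_i,\eta a_{i+1}$ with $\eta\in U_{\gamma_i}$ and
$(\eta,c_i)=1$.
\end{lemma}

\begin{proof}
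We may take $i=1$ and scale so that $a_1=1$. We drop the index from
$J_1,r_1,c_1,\gamma_1$. By Lemma 2.1,
$$J=\{sx_1+tx_2\mid t\in\oo,\ s^2-ct^2\in\oo\}.$$
Some vector $sx_1+x_2$ lies in $J$. For it we have $s^2-c\in\oo$ and
$2s\in2B(J,J)\subseteq\oo$. Hence $r+d(c)\geq0$ and $4c\in\oo$, that is,
$\gamma\geq0$.

Every norm generator of $J$ begins a BONG, and the product of the two values of a
BONG is $\det J$. So it remains to find the units represented by $J$. Choose $u$
such that $\delta=u^2-c$ has order $r+d(c)$. Then $\ord u\geq r/2$, with equality
if $d(c)>0$. The vectors $x_1$ and $ux_1+x_2$ form a basis of $J$, in which $Q$ is
the form
$$z^2+2uzt+\delta t^2.$$
Both $2u$ and $\delta$ have order $\geq\gamma$. So a unit $\eta$ represented by
$J$ has $d(\eta)\geq\gamma$, and of course $(\eta,c)=1$.

Conversely, let $\eta$ be a unit with these two properties. We may assume that it
is not a square, so $\gamma\leq2e$. Write $\eta=z^2+\varepsilon$, with $z$ a unit
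and $\ord\varepsilon\geq\gamma$.

Suppose that $\gamma<r+d(c)$. Then $\gamma=r/2+e$ and $d(c)>e-r/2\geq0$, so
$\ord2u=\gamma<\ord\delta$. By Hensel's lemma the equation
$zt+(\delta/2u)t^2=\varepsilon/2u$ has a root $t\in\oo$. Thus $J$ represents
$\eta$.

Suppose that $\gamma=r+d(c)$. Write $\eta=s^2-ct^2$ with $s,t\in F$. It is enough
to show that $t\in\oo$. If $\ord t<0$, then $(s-z)(s+z)=ct^2+\varepsilon$ has
order $r+2\ord t$, because $\ord\varepsilon\geq r$. Changing the sign of $z$ if
necessary, we get $\ord(s-z)\geq r/2+\ord t$. Then
$ct^2-(s-z)^2=2z(s-z)-\varepsilon$ has order at least
$\gamma+\ord t>\ord(ct^2)+d(c)$. This contradicts $d(ct^2)=d(c)$.
\end{proof}

\begin{lemma}
If $x_i,x_{i+1}$ are replaced by any BONG $y_i,y_{i+1}$ of $J_i$, the result is a
good BONG of $L$.
\end{lemma}

\begin{proof}
Passing to $L^{(i)}$, we may assume that $i=1$, and also that $n\geq3$. By Lemma
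2.2 the orders $R_1,R_2$ do not change. So we only have to show that the
projection $M=\pr_{y_1^\perp}L$ has $\nn M\subseteq\p^{R_2}$. Indeed, $y_2$ is
then a norm generator of $M$, and $\pr_{y_2^\perp}M=L^{(3)}$.

If $R_2\leq R_3$, then $Q(L^{(3)})\subseteq\p^{R_1}\cap\p^{R_2}$, so
$L^{(3)}\subseteq L$ by Lemma 2.1, applied twice. Hence $L=J_1\perp L^{(3)}$ and
$M=\oo y_2\perp L^{(3)}$, which has norm $\p^{R_2}$.

If $R_2>R_3$, then $R_1<R_2$, so $L=\oo x_1\perp L^{(2)}$ by Lemma 2.1. Thus
$y_1=sx_1+tx_2$ with $s\in\oo^\times$ and $t\in\oo$, and $M$ is the projection of
$L^{(2)}$. Let $v=\mu x_2+v^{(3)}\in L^{(2)}$. Then
$\mu^2a_2=Q(v)-Q(v^{(3)})\in\p^{R_3}\subseteq\p^{R_1}$, so
$$Q(\pr_{y_1^\perp}v)=Q(v)-t^2a_2\,\frac{\mu^2a_2}{Q(y_1)}\in\p^{R_2}.\qedhere$$
\end{proof}

\begin{definition}
The replacement of Lemma 2.3 is a {\em binary transformation at $i$}. If it
multiplies $a_i$ and $a_{i+1}$ by $\eta$, we call $\eta$ its {\em factor}. Two
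good BONGs are {\em connected} if a chain of binary transformations leads from one
to the other.
\end{definition}

A binary transformation at $i$ does not change $J_i$, so it can be reversed. Its
possible factors are the $\eta\in U_{\gamma_i}$ with $(\eta,c_i)=1$.

\begin{lemma}
If $q>4n$, then any two good BONGs of $L$ are connected.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Each function
$w\mapsto Q(w^{(i)})/a_i$ is a quadratic form on $L$ with values in $\oo$, and it
takes the value $1$. In a basis of $L$ it therefore has coefficients in $\oo$ and
is nonzero modulo $\p$. Multiply these $n$ forms and the $n$ forms belonging to
the second BONG. Modulo $\p$ the product is a nonzero polynomial of degree $4n<q$.
Hence there is $w\in L$ at which all $2n$ forms take unit values.

Now $w^{(i)}$ is a norm generator of $L^{(i)}$ for every $i$. In particular, we may
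take $x_n=w^{(n)}$. Suppose that we have reached a good BONG beginning with
$x_1,\ldots,x_i,w^{(i+1)}$. Its lattice $J_i$ is
$L^{(i)}\cap(Fx_i+Fw^{(i+1)})$, which has $w^{(i)}$ as a norm generator. So a
transformation at $i$ gives a good BONG beginning with
$x_1,\ldots,x_{i-1},w^{(i)}$. Doing this for $i=n-1,\ldots,1$, we connect the
first BONG to one that begins with $w$. We do the same with the second. The
remaining vectors form two good BONGs of $\pr_{w^\perp}L$, and these are connected
by the induction hypothesis.
\end{proof}

\section{The invariants $\alpha_i$}

\begin{definition}[{[B1]}]
For $1\leq i<n$, let $\alpha_i$ be the least of the numbers
\begin{gather*}
(R_{i+1}-R_i)/2+e,\\
R_{i+1}-R_j+d(-a_ja_{j+1})\quad(1\leq j\leq i),\\
R_{j+1}-R_i+d(-a_ja_{j+1})\quad(i\leq j<n).
\end{gather*}
\end{definition}

Until Theorem 4.1 is proved, the $R_i$ and $\alpha_i$ are attached to the BONG
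rather than to the lattice. All indices in this section lie in
$\{1,\ldots,n-1\}$.

\begin{lemma}
The sequence $(\alpha_i)$ is the termwise largest real sequence satisfying
\begin{equation}\label{ineq}
\alpha_i\leq\gamma_i\ \text{ for all }i,\qquad
\alpha_i\leq r_i+\alpha_j\ \text{ whenever }|i-j|=1.
\end{equation}
\end{lemma}

\begin{proof}
To a walk $i=i_0,i_1,\ldots,i_m=j$, with $m\geq0$ and steps $\pm1$, assign the
weight $r_{i_0}+\cdots+r_{i_{m-1}}+\gamma_j$. Deleting a step followed by its
reversal lowers the weight by some $r_k+r_{k+1}\geq0$. So among the walks starting
at $i$ there is one of least weight $\mu_i$, and it can be taken monotone. The
sequence $(\mu_i)$ satisfies \eqref{ineq}. Iterating \eqref{ineq} shows that every
other solution is bounded by it.

The weight of the monotone walk from $i$ to $j$ is the smaller of two numbers. One
is the term of Definition 2 that contains $d(-a_ja_{j+1})=d(c_j)$. The other is
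$$r_{i_0}+\cdots+r_{i_{m-1}}+r_j/2+e
=r_i/2+e+\sum_{l<m}(r_{i_l}+r_{i_{l+1}})/2,$$
which is at least $r_i/2+e$, with equality for $j=i$. Hence $\mu_i=\alpha_i$.
\end{proof}

Let $\eta\in U_{\gamma_j}$, and denote by a star the quantities obtained when
$a_j$ and $a_{j+1}$ are multiplied by $\eta$. Then $c_i^*=\eta c_i$ for
$i=j\pm1$, and the other $c_i$ do not change. So $\gamma_i^*=\gamma_i$ for
$i\neq j\pm1$, and the domination principle gives
\begin{equation}\label{dom}
\min\{\gamma_i^*,r_i+\gamma_j\}=\min\{\gamma_i,r_i+\gamma_j\}
\qquad\text{for }i=j\pm1.
\end{equation}

\begin{lemma}
A binary transformation does not change the $\alpha_i$.
\end{lemma}

\begin{proof}
Let the transformation be at $j$. For $i=j\pm1$, \eqref{ineq} and \eqref{dom} give
$\alpha_i\leq\min\{\gamma_i,r_i+\gamma_j\}\leq\gamma_i^*$. So $(\alpha_i)$
satisfies \eqref{ineq} for the new BONG, and $\alpha_i\leq\alpha_i^*$ for all $i$
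by Lemma 3.1. Reversing the transformation gives the opposite inequality.
\end{proof}

\begin{definition}
An element $\eta\in U_{\gamma_j}$ is {\em generic at $j$} if
$\gamma_i^*=\min\{\gamma_i,r_i+\gamma_j\}$ for $i=j\pm1$. A good BONG is {\em
reduced} if $\gamma_i\leq r_i+\gamma_j$ whenever $|i-j|=1$.
\end{definition}

\begin{lemma}
{\rm(i)} Either $\gamma_j=r_j/2+e$, or $\gamma_j$ is an odd integer with
$0<\gamma_j<2e$.

{\rm(ii)} The proportion of elements of $U_{\gamma_j}$ that are not generic at $j$
is at most $2/q$.
\end{lemma}

\begin{proof}
(i) Suppose that $\gamma_j=r_j+d(c_j)<r_j/2+e$. Since $\gamma_j\geq0$ we have
$r_j>-2e$, so $d(c_j)<e-r_j/2<2e$. As $\ord c_j=r_j$, (A) shows that exactly one
of $r_j$ and $d(c_j)$ is odd. So $\gamma_j$ is odd. Also
$r_j\leq\gamma_j<r_j/2+e$, which gives $r_j<2e$ and then $\gamma_j<2e$.

(ii) By \eqref{dom}, $\eta$ is generic as soon as $\gamma_i^*\leq r_i+\gamma_j$
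for $i=j\pm1$. If $\gamma_j=r_j/2+e$ this always holds, because
$\gamma_i^*\leq r_i/2+e\leq r_i+r_j/2+e$. Otherwise it can fail only if
$d(\eta c_i)>\gamma_j$ for one of the two values of $i$, and we apply (C) with
$m=\gamma_j$.
\end{proof}

\begin{lemma}
{\rm(i)} If $q>4$, every good BONG is connected to a reduced one.

{\rm(ii)} A reduced BONG has $\alpha_i=\gamma_i$ for all $i$. It remains reduced
after a binary transformation with generic factor, and also after its first vector
is removed.
\end{lemma}

\begin{proof}
(i) The $\gamma_i$ are nonnegative elements of $\frac12\mathbb Z$. So among the
BONGs connected to the given one we may choose one with $\sum\gamma_i$ minimal.
Suppose that $\gamma_i>r_i+\gamma_j$ with $|i-j|=1$. At least half of the
$\eta\in U_{\gamma_j}$ satisfy $(\eta,c_j)=1$. Since $2/q<1/2$, one of these is
generic. The transformation at $j$ with this factor lowers $\gamma_i$ and raises
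no $\gamma_k$, a contradiction.

(ii) The first claim follows from Lemma 3.1. A generic factor changes none of the
$\gamma_i$ of a reduced BONG. Removing the first vector only removes $r_1$ and
$\gamma_1$.
\end{proof}

\section{Main theorem}

\begin{theorem}[Beli]
Let $L\cong{\prec}a_1,\ldots,a_n{\succ}$ and $K\cong{\prec}b_1,\ldots,b_n{\succ}$
relative to good BONGs, and assume that $FL\cong FK$. Put $R_i=\ord a_i$ and
$S_i=\ord b_i$, and let $\alpha_i$ and $\beta_i$ be the numbers of Definition 2
for the two BONGs. Then $L\cong K$ if and only if the following conditions hold:

{\rm(i)} $R_i=S_i$ for $1\leq i\leq n$;

{\rm(ii)} $\alpha_i=\beta_i$ for $1\leq i\leq n-1$;

{\rm(iii)} $d(a_1\cdots a_ib_1\cdots b_i)\geq\alpha_i$ for $1\leq i\leq n-1$;

{\rm(iv)} $[b_1,\ldots,b_{i-1}]\rep[a_1,\ldots,a_i]$ whenever $1<i<n$ and
$\alpha_{i-1}+\alpha_i>2e$.
\end{theorem}

\begin{proof}
The proof has three steps. They use Lemmas 4.2, 4.3 and 5.2, which are proved
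afterwards.

1. {\em Necessity when $q>4n$.} We may assume that $L=K$. The conditions are
trivial when the two BONGs coincide, and by Lemma 4.2 they survive binary
transformations. By Lemma 2.4 they therefore hold for any two good BONGs of $L$.

2. {\em Sufficiency when $q>16$.} We use induction on $n$. If $n=1$, then
$b_1/a_1$ is a square and a unit, so $L\cong K$. Let $n\geq2$. By Lemmas 4.2 and
4.3 we may assume that both BONGs are reduced and that $a_1=b_1$. Consider
$L'\cong{\prec}a_2,\ldots,a_n{\succ}$ and $K'\cong{\prec}b_2,\ldots,b_n{\succ}$,
the projections orthogonal to the first vectors. By Lemma 3.4(ii), the numbers of
Definition 2 for each of these two BONGs are $\alpha_2,\ldots,\alpha_{n-1}$. So
$L'$ and $K'$ satisfy (i)--(iii). By Witt cancellation they also satisfy (iv), and
$FL'\cong FK'$. Hence $L'\cong K'$, and $L\cong K$ by Lemma 2.1.

3. {\em Arbitrary $q$.} By Lemma 5.2, the theorem in rank $n$ holds over $F$ if it
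holds over a certain extension whose residue field has $q^3$ elements. Repeating
this, we may assume that $q>\max\{4n,16\}$, and steps 1 and 2 apply.
\end{proof}

In the next two lemmas we keep the hypotheses of the theorem. The symbols
$r_i,c_i$ refer to the BONG of $L$, and we put
$$\xi_i=\frac{b_1\cdots b_i}{a_1\cdots a_i},\qquad
V_i=[a_1,\ldots,a_i],\qquad W_i=[b_1,\ldots,b_i].$$
When (i) holds, the $\xi_i$ are units and (iii) says that $\xi_i\in U_{\alpha_i}$.

\begin{lemma}
If {\rm(i)--(iv)} hold, they still hold after a binary transformation of either
BONG.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) are preserved by Lemmas 2.2 and 3.2. A transformation at
$j$ changes only one of the $\xi_i$, namely $\xi_j$. It multiplies $\xi_j$ by its
factor, which lies in $U_{\alpha_j}$ by \eqref{ineq}. So (iii) is preserved.

For (iv), we claim that if (i)--(iii) hold and $\alpha_{i-1}+\alpha_i>2e$, then
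$$W_{i-1}\rep V_i\iff V_{i-1}\rep W_i.$$
Comparing determinants, the two sides mean respectively
$$V_{i-1}\perp[a_i]\cong W_{i-1}\perp[\xi_{i-1}a_i]\quad\text{and}\quad
V_{i-1}\perp[\xi_ia_i]\cong W_{i-1}\perp[\xi_{i-1}\xi_ia_i].$$
They say that $W_{i-1}-V_{i-1}$ equals, in the Witt group, $a_i[1,-\xi_{i-1}]$ and
$\xi_ia_i[1,-\xi_{i-1}]$ respectively. These two planes are isometric, because
$(\xi_i,\xi_{i-1})=1$ by (B). This proves the claim.

A binary transformation changes at most one of the spaces
$V_1,\ldots,V_n,W_1,\ldots,W_n$. So it leaves one side of the equivalence
untouched, and (iv) is preserved.
\end{proof}

\begin{lemma}
Suppose that $n\geq2$, $q>16$ and {\rm(i)--(iv)} hold. Then binary transformations
lead to two reduced BONGs with $a_1=b_1$.
\end{lemma}

\begin{proof}
By Lemmas 3.4(i) and 4.2 we may assume that both BONGs are reduced, so both have
$\gamma_i=\alpha_i$ for all $i$. We want to transform them at $1$, with factors
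$\eta$ and $\eta\xi_1$ respectively, which makes $a_1=b_1$. Since
$-b_2/b_1=c_1\xi_2$ modulo squares, the requirements on $\eta$ are
\begin{equation}\label{sys}
\eta\in U_{\alpha_1},\qquad(\eta,c_1)=1,\qquad(\eta\xi_1,c_1\xi_2)=1.
\end{equation}
It is enough to make \eqref{sys} solvable. Indeed, its solutions then form a coset
of a subgroup of index at most $4$ in $U_{\alpha_1}$. As $1/4>2/q+2/q$, Lemma
3.3(ii) gives a solution for which $\eta$ is generic for the first BONG and
$\eta\xi_1$ is generic for the second. The new BONGs are reduced by Lemma 3.4(ii).

If $(\xi_1,c_1)=1$, then $\eta=\xi_1$ solves \eqref{sys}. So let $(\xi_1,c_1)=-1$.
This means that $[a_1,a_2]$ does not represent $b_1$. Hence $n\geq3$, because
$FL\cong FK$, and $\alpha_1+\alpha_2\leq2e$, by (iv).

We claim that $\alpha_1$ or $\alpha_2$ is an odd integer. If not, Lemma 3.3(i)
gives $\alpha_i=r_i/2+e$ for $i=1,2$. Since $r_1+r_2\geq0$, we get $r_1+r_2=0$ and
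$\alpha_1+\alpha_2=2e$. Now $d(\xi_1)\geq\alpha_1$ and
$d(c_1)\geq\alpha_1-r_1=\alpha_2$, and by (B) both are equalities. As $\xi_1$ is a
unit and $d(\xi_1)$ is not odd, we must have $\alpha_1=2e$ and $d(c_1)=0$. But then
$c_1$ has even order $r_1=2e$, contrary to (A). This proves the claim. Thus one of
$\alpha_2$ and $2e-\alpha_1$ is an odd integer $m$ with
$$0\leq\alpha_2\leq m\leq2e-\alpha_1\leq2e.$$

Since $1/2>2/q+1/q$, Lemma 3.3(ii) and (C) give $\theta\in U_{\alpha_2}$ such that
$(\theta,-b_3/b_2)=1$, $\theta$ is generic at $2$ for the second BONG, and
$d(\theta\xi_2)\leq m$. Transform the second BONG at $2$ with factor $\theta$. It
stays reduced, (i)--(iv) still hold, and $\xi_1$ and $c_1$ do not change. For the
new $\xi_2$, the number $d(\xi_2)$ is at most $m$, hence odd. By (B) there is a
unit $\eta_0$ with $d(\eta_0)=2e-d(\xi_2)\geq\alpha_1$ and $(\eta_0,\xi_2)=-1$.

As $(\xi_1,c_1)=-1$, the two equations in \eqref{sys} amount to $(\eta,c_1)=1$ and
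$(\eta\xi_1,\xi_2)=-1$. If $(\xi_1,\xi_2)=-1$, take $\eta=1$. Otherwise take
whichever of $\eta_0$ and $\eta_0\xi_1$ satisfies $(\eta,c_1)=1$.
\end{proof}

\section{Small residue fields}

It remains to justify step 3. Let $H_m$ be the binary lattice with Gram matrix
$\left(\begin{smallmatrix}0&\pi^m\\ \pi^m&0\end{smallmatrix}\right)$.

\begin{lemma}
If $H_m\perp L\cong H_m\perp K$, then $L\cong K$.
\end{lemma}

\begin{proof}
By scaling we may take $m=0$. Write
$M=(\oo u+\oo v)\perp L=(\oo u'+\oo v')\perp K$, where $u,v,u',v'$ are isotropic
and $B(u,v)=B(u',v')=1$. Let $Z$ be the set of isotropic $z\in M$ with
$B(z,M)=\oo$. For $z\in Z$ put $M_z=(M\cap z^\perp)/\oo z$, with the induced form.
If $z,z'\in Z$ and $B(z,z')$ is a unit, then $\oo z+\oo z'$ splits $M$, and both
$M_z$ and $M_{z'}$ are isometric to its orthogonal complement. In particular,
$M_u\cong M_v\cong L$ and $M_{u'}\cong M_{v'}\cong K$.

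So we are done unless $B(u,u')$, $B(u,v')$, $B(v,u')$ and $B(v,v')$ all lie in
$\p$. In that case let
$$z=v+v'-\frac{B(v,v')}{1+B(u,v')}\,u.$$
Then $Q(z)=0$ and $B(z,u)\equiv B(z,u')\equiv1\pmod\p$. Hence $z\in Z$ and
$L\cong M_z\cong K$.
\end{proof}

\begin{lemma}
There is an unramified cubic extension $E/F$ with the following properties.

{\rm(a)} Two lattices, or two quadratic spaces, over $F$ are isometric iff they
become isometric over $E$.

{\rm(b)} A good BONG of $L$ is a good BONG of $\tilde L=\oo_E\otimes_\oo L$, and
conditions {\rm(i)--(iv)} of Theorem 4.1 hold over $F$ iff they hold over $E$.
\end{lemma}

\begin{proof}
The map $t\mapsto t^3-t$ on $\oo/\p$ is not injective, so it is not surjective.
Hence there is a unit $\lambda$ such that $X^3-X-\lambda$ is irreducible modulo
$\p$. Let $\omega$ be a root and $E=F(\omega)$. Then $E/F$ is unramified and
$\oo_E=\oo[\omega]$.

(a) Let $\sigma:E\to F$ be the linear map with $\sigma(1)=1$ and
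$\sigma(\omega)=\sigma(\omega^2)=0$. Then $\sigma(\omega^3)=\lambda$ and
$\sigma(\omega^4)=0$. Regard $\tilde L=L\oplus\omega L\oplus\omega^2L$ as an
$\oo$-lattice with the form $\sigma\circ B$. If $G$ is a Gram matrix of $L$, this
lattice has Gram matrix
$$\begin{pmatrix}G&0&0\\0&0&\lambda G\\0&\lambda G&0\end{pmatrix}.$$
By changing the bases of $\omega L$ and $\omega^2L$ independently, we can replace
$\lambda G$ by the Smith normal form $\mathrm{diag}(\pi^{m_1},\ldots,\pi^{m_n})$
of $G$. So the lattice is isometric to $L\perp H_{m_1}\perp\cdots\perp H_{m_n}$.

Suppose that $\tilde L\cong\tilde K$. The Smith normal form is the same over $\oo$
and over $\oo_E$, so $L$ and $K$ have the same $m_1,\ldots,m_n$. The isometry also
preserves $\sigma\circ B$, whence
$$L\perp H_{m_1}\perp\cdots\perp H_{m_n}\cong
K\perp H_{m_1}\perp\cdots\perp H_{m_n}.$$
Lemma 5.1 gives $L\cong K$. For spaces the same computation works, with Witt
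cancellation in place of Lemma 5.1. The converse implications are trivial.

(b) Extension of scalars commutes with orthogonal projections. It also commutes
with taking the norm of a lattice, which is generated by the $Q(v_i)$ and
$2B(v_i,v_j)$ for any basis $(v_i)$. Orders, including $e$, do not change. So good
BONGs remain good BONGs.

The function $d$ does not change either. This is clear for the values $0$ and
$\infty$, and it follows from the last sentence of (A) for odd values. If $d(a)=2e$
over $F$, then over $E$ we have $d(a)\geq2e$, and $a$ is still not a square because
$[E:F]$ is odd. Thus (i)--(iii) and the inequalities in (iv) are unaffected.
Finally, $W_{i-1}\rep V_i$ is equivalent to
$V_i\cong W_{i-1}\perp[\xi_{i-1}a_i]$, to which (a) applies.
\end{proof}

\section{Remarks}

\noindent{\bf 1. Invariance.}
Taking $K=L$ in Theorem 4.1 shows that the $R_i$ and $\alpha_i$ do not depend on
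the good BONG. In [B, Lemma 4.7] and [B1, \S2] this is obtained by comparison with
Jordan splittings. We did not assume it anywhere.

\medskip
\noindent{\bf 2. Chains of binary transformations.}
Suppose that $q>16$ and that $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ are the values
of two good BONGs of one lattice. They satisfy (i)--(iv), so step 2 shows that
binary transformations lead from the first sequence to the second. This is stated
without proof in [B1, \S5] for all $q>2$. We have not proved it for $q=4,8,16$, and
Theorem 4.1 does not need it. For $q=2$ it is false, by Beli's example
${\prec}1,1,1,1{\succ}\cong{\prec}7,7,7,7{\succ}$ over $\mathbb Q_2$. So binary
transformations over $F$ alone cannot prove the theorem for every $F$.

\section*{References}

\begin{description}
\item[{[B]}] C. N. Beli, Integral spinor norm groups over dyadic local fields,
J. Number Theory 102 (2003), 125--182.

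\item[{[B1]}] C. N. Beli, A new approach to classification of integral quadratic
forms over dyadic local fields, Trans. Amer. Math. Soc. 362 (2010), 1599--1617;
arXiv:0903.3726.

\item[{[B2]}] C. N. Beli, Representations of quadratic lattices over dyadic local
fields, arXiv:1905.04552.

\item[{[BL]}] E. Bayer-Fluckiger and H. W. Lenstra, Jr., Forms in odd degree
extensions and self-dual normal bases, Amer. J. Math. 112 (1990), 359--373.

\item[{[H]}] J. S. Hsia, Spinor norms of local integral rotations I, Pacific J.
Math. 57 (1975), 199--206.

\item[{[He]}] Z. He, Arithmetic Springer theorem and $n$-universality under field
extensions, arXiv:2312.09560.

\item[{[OM]}] O. T. O'Meara, Introduction to Quadratic Forms, Springer-Verlag,
Berlin, 1963.

\item[{[OM1]}] O. T. O'Meara, Witt's theorem and the isometry of lattices, Proc.
Amer. Math. Soc. 7 (1956), 9--22.

\item[{[RS]}] R. Rogers and M. Schlichting, On the presentation of the
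Grothendieck--Witt group of symmetric bilinear forms over local rings,
arXiv:2311.03962.

\item[{[S]}] W. Scharlau, Zur Pfisterschen Theorie der quadratischen Formen,
Invent. Math. 6 (1969), 327--328.
\end{description}

\end{document}
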